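\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Track}{\textsc{Track}}
\newcommand{\Bracket}{\textsc{Bracket}}
\newcommand{\Sell}{\textsc{Sell}}
\newcommand{\Cut}{\textsc{Cut}}
\newcommand{\Dilate}{\textsc{Dilate}}
\newcommand{\Forget}{\textsc{Forget}}
\newcommand{\Step}{\textsc{Step}}

\title{Minimax Dynamic Regret in Non-Stationary Contextual Pricing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider contextual pricing when preferences drift. In each of $T$ rounds a seller sees a $d$-dimensional context, posts a price, and learns only whether it was accepted. Valuations are linear in the context, with a parameter that moves along an arbitrary path of Euclidean length at most $V$. Earlier work placed the regret against a clairvoyant seller between $\Omega(\sqrt{TV}+\log\log T)$ and $O((d^2+d^{3/2}\sqrt{TV})\log^2T)$. We prove that the minimax regret is
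\[
\Theta\big(\min\{d^{1/4}\sqrt{TV},\;T^{2/3}V^{1/3}\}\big)
\]
for every $d$ and all $1\le V\le T$, with universal constants. The rate is attained by an efficient randomized algorithm that is not told $V$. If $V$ is known, we obtain $O(d^{1/4}\sqrt{TV}+d\log T)$ for every $V\ge0$. The additive term cannot be lowered to the $\log\log T$ of the stationary problem: in two dimensions, a path of length $1/T$ already forces regret $\Omega(\log T/\log\log T)$.
\end{abstract}

\section{Introduction}

Posting a price is the most common way of selling differentiated products to a stream of buyers, and it reveals very little: the seller sees only whether the buyer took the offer. In \emph{contextual pricing} \citep{amin,cohen}, the product of round $t$ is described by a vector $x_t\in\mathbb R^d$, and the buyer values it at $v_t=\ip{x_t}{\theta}$ for an unknown $\theta$. Compared with a seller who knows $v_t$, a seller who posts $p_t$ loses
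\begin{equation}\label{eq:loss}
r_t=v_t-p_t\,\ind(p_t\le v_t).
\end{equation}
When $\theta$ is fixed, the total loss over $T$ rounds can be kept to $O(d\log\log T+d\log d)$ \citep{liu}.

Preferences rarely stay fixed. \citet{moving} studied pricing against a moving valuation without contexts. \citet{feng} recently considered the contextual problem, in which the parameter $\theta_t$ changes over time with total variation at most $V$. They proved an upper bound of $O((d^2+d^{3/2}\sqrt{TV})\log^2T)$, and a lower bound of $\Omega(\sqrt{TV}+\log\log T)$ for deterministic algorithms. This determines the polynomial dependence on $T$ and $V$. It leaves open the dependence on the dimension, which they do not claim to be optimal, and the need for the logarithmic factors.

We answer both questions. For $1\le V\le T$ the minimax regret is $\Theta(\min\{d^{1/4}\sqrt{TV},T^{2/3}V^{1/3}\})$, and one algorithm attains it for all such $V$ at once (Theorems~\ref{th:unknown} and~\ref{th:LB}). If $V$ is known, the same rate is optimal down to $V=d^{3/2}T^{-1}\log^2T$, and the bound $O(d^{1/4}\sqrt{TV}+d\log T)$ holds for all $V$ (Theorem~\ref{th:known}). Its additive term is necessary up to a factor $\log(d\log T)$ once $V\ge1/T$, for $d\ge2$ and long horizons (Theorem~\ref{th:small}). The improvement does not hinge on the Euclidean normalization. Under any pair of dual norms we get $O(\sqrt{dTV}+d\log T)$, and the leading term is tight for the cube. Our algorithms are randomized and their guarantees hold in expectation. Our lower bounds apply to randomized algorithms.

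\subsection{Technical Challenges and Techniques}

Drift creates two difficulties. First, old answers become false, so no parameter can ever be ruled out. One can restart a stationary algorithm, but then all $d$ directions are relearned whenever the parameter may have moved by the target accuracy $\epsilon$. The optimal rate allows only $O(\sqrt d)$ failed sales per movement of length $\epsilon$. Second, upward drift is invisible. A price that is far too low is accepted just like a price that is nearly right, so the seller does not observe her own regret.

Our starting point is the algorithm of \citet{coccia} for bilateral trade with Lipschitz valuations, where the loss is also unobserved. It combines two devices. One is to probe the two ends of a bracket around a stored price, so that the answers certify the scale of what is at stake. The other is to guess a price uniformly at random, so that a large hidden stake is hit with a correspondingly large probability. An unknown Lipschitz constant is handled there by raising the scale geometrically. We carry this plan over to drifting linear valuations, with an ellipsoid in place of their tree of cells.

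The ellipsoid, with center $w$ and matrix $H$, sets the bracket for each context, but it is not required to contain $\theta_t$. A probe at the middle of the bracket contracts it along the context. A surprising answer at either end dilates it. Both kinds of update are followed by a slight inflation in all directions. We analyze this process with the potential
\[
2\sqrt{d\,(d+\|\theta-w\|_H^2)}-\ln\det H .
\]
The square root makes the potential $O(\sqrt d/\epsilon)$-Lipschitz in $\theta$, which is the price per unit of drift that we can afford. It also damps the benefit of a dilation by a factor $\kappa$, which is tiny when $\theta$ is far away. The main observation is that inflation then gains an amount of order $1/\kappa$. By the AM--GM inequality, the two steps together lower the potential in proportion to the pricing error, wherever $\theta$ is.

The uniform guess removes the need to know $V$. A random price above the bracket is accepted with probability equal to the revenue that is being missed. Counting these hits gives an unbiased estimate of the invisible part of the regret, and we double $\epsilon$ whenever the estimate is too large. A single guess serves all sizes of the shortfall, so no logarithmic factor is lost.

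\subsection{Further Related Works}

\paragraph{Stationary contextual pricing} \citet{kl} proved that $\Theta(\log\log T)$ is the optimal regret for one fixed valuation. \citet{cohen} introduced ellipsoid-based pricing, and \citet{lobel} and \citet{liu} improved the rates with other geometric potentials. For contextual search with absolute loss and a fixed parameter in the unit ball, \citet{trace} obtain the optimal $O(\sqrt d)$ with a randomized algorithm and a matrix potential. See also \citet{sakaue1,sakaue2} for online inverse optimization and small-loss bounds.

\paragraph{Corruptions} Another line of work allows arbitrary feedback in a bounded number of rounds \citep{krish,gupta,stradi}. It does not cover our setting, because even a short path can change the parameter in every round.

\paragraph{Non-stationary learning} Path-length and variation budgets go back to \citet{zinkevich} and \citet{besbes}, and \citet{wei} adapt to unknown variation in stochastic bandits. \citet{javanmard} prices under varying coefficients when valuations carry random noise. The closest works to ours are \citet{moving} and \citet{feng}. The former already rechecks the ends of a confidence interval in one dimension. The latter runs shallow pricing at several scales in batches.

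\paragraph{Borrowed tools} Uniformly random prices were used for bilateral trade also by \citet{cosson}, concurrently with \citet{coccia}. Occasional random tests under one-sided feedback come from apple tasting \citep{apple}. Rank-one changes of metric are classical \citep{shor}, as are log-determinant potentials \citep{hazan} and the exponential forgetting of recursive least squares. In high dimension we use the perceptron update, with the drift analysis of \citet{zinkevich}.

\section{Preliminaries}

In round $t\in[T]$, where $T\ge2$, an adversary picks a context $x_t$ and a parameter $\theta_t$ in the Euclidean unit ball of $\mathbb R^d$ such that $v_t=\ip{x_t}{\theta_t}\in[0,1]$. The path must satisfy $\sum_{t<T}\|\theta_{t+1}-\theta_t\|\le V$. The learner sees $x_t$ and posts $p_t\in[0,1]$. Our upper bounds allow the adversary to react to past prices. Our lower bounds use sequences fixed in advance.

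\paragraph{Objective} The dynamic regret is $R_T=\E\sum_{t\le T}r_t$, with $r_t\in[0,1]$ as in \eqref{eq:loss}. We write $R^\star(d,T,V)$ for the smallest worst-case regret of a randomized algorithm that knows $d$, $T$ and $V$.

\paragraph{Feedback} The learner observes only $\ind(p_t\le v_t)$. For convenience, our algorithms may name any real price $p$. If $p<0$, the learner posts $0$ and records an acceptance. If $p>1$, she posts $1$ and records a rejection. In both cases the recorded answer is $\ind(p\le v_t)$, and a recorded acceptance implies $r_t\le v_t-p$.

\paragraph{Notation} We write $\|y\|_H^2=y^\top Hy$, $a^+=\max\{a,0\}$ and $\ln^+a=(\ln a)^+$. The symbol $\E_t$ denotes expectation given the past and $(x_t,\theta_t)$. Asymptotic notation hides only universal constants. We fix the following values, which we have not optimized:
\[
K=32,\qquad\gamma=2^{-12},\qquad\alpha=2^{-8},\qquad\beta=\gamma/48 .
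\]
They satisfy $2\alpha=\gamma K$ and $2\alpha^2=6\beta=\gamma/8$.

\section{Regret Guarantees for Known Variation}\label{sec:known}

This section describes an algorithm $\Track(\epsilon)$ with a scale $\epsilon\in(0,1/4]$, and tunes it when $V$ is known. For later use we assume only $\|\theta_t\|\le D$ for a known $D$. The model above has $D=1$. Proofs are in Appendix~\ref{app:known}.

\subsection{Ellipsoidal Structure}

The state is a vector $w$ and a symmetric matrix $H$ with $0\prec H\preceq4\epsilon^{-2}I$. Initially $w=0$ and $H=\min\{4\epsilon^{-2},dD^{-2}\}I$. For a context $x$, the \emph{estimate} and the \emph{width} are
\[
\mu=\ip{x}{w},\qquad\sigma=\sqrt{x^\top H^{-1}x}.
\]
The state changes through three operations, the first of which takes a sign $s\in\{-1,1\}$:
\begin{align*}
\Cut(s):&\quad w\gets w+s\alpha H^{-1}x/\sigma,\quad\text{then}\quad H\gets\mathrm{clip}(H+\gamma xx^\top/\sigma^2);\\
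\Dilate:&\quad H\gets H-2\gamma xx^\top/\sigma^2;\\
\Forget:&\quad H\gets H/(1+\beta/d).
\end{align*}
Here $\mathrm{clip}$ replaces each eigenvalue above $4\epsilon^{-2}$ by $4\epsilon^{-2}$. Since $xx^\top\preceq\sigma^2H$, all three operations preserve $0\prec H\preceq4\epsilon^{-2}I$. We associate with the state the potential
\[
\Phi(\theta)=2\sqrt{d\,(d+\|\theta-w\|_H^2)}-2d+\ln\det(4\epsilon^{-2}H^{-1}),
\]
and we write $\Phi_t$ for the potential at the start of round $t$.

\begin{lemma}\label{lem:potential}
In every state, $\Phi$ is nonnegative and $(4\sqrt d/\epsilon)$-Lipschitz. In the initial state, for $\|\theta\|\le D$,
\[
\Phi(\theta)\le\Phi_{\rm init}:=\min\Big\{\frac{4\sqrt d\,D}{\epsilon},\;2d+2d\ln^+\frac{2D}{\epsilon\sqrt d}\Big\}.
\]
\end{lemma}

The next lemma isolates the interplay between a rank-one update and forgetting.

\begin{lemma}\label{lem:step}
Fix $\theta$ and a state. Let $Q=\|\theta-w\|_H^2$ and $\kappa=(1+\beta/d)^{-1}(1+Q/d)^{-1/2}\in(0,1]$. Consider an update that increases $\|\theta-w\|_H^2$ by at most $\Delta$ and $-\ln\det H$ by at most $\Lambda$, where $\Delta,\Lambda\in\mathbb R$. This update followed by \Forget{} increases $\Phi(\theta)$ by at most
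\[
\kappa\Delta+\Lambda+2\beta-\frac{\beta}{4\kappa}.
\]
\end{lemma}

\subsection{Algorithm}

Algorithm~\ref{alg:track} calls a round \emph{wide} if $\sigma>\epsilon$ and \emph{narrow} otherwise. Wide rounds are spent on learning, and narrow rounds mostly on selling. Each round also produces an observable \emph{charge} $c_t\ge0$. The analysis shows that charges dominate the regret and that the potential pays for the charges. A round needs $O(d^2)$ arithmetic operations and at most one eigendecomposition.

\begin{algorithm}[t]
\caption{$\Track(\epsilon)$}\label{alg:track}
\begin{algorithmic}[1]
\State Initialize $w$ and $H$
\For{each round $t$}
\State Observe $x=x_t$ and compute $\mu$ and $\sigma$
\If{$\sigma>\epsilon$} \Comment{\Bracket{} routine}
\State Set $c_t\gets1$, draw $j$ uniformly from $\{-1,0,1\}$, and post $\mu+jK\sigma$
\If{$j=0$} $\Cut(s)$, with $s=1$ if accepted and $s=-1$ if rejected
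\ElsIf{($j=1$ and accepted) or ($j=-1$ and rejected)} \Dilate
\EndIf
\State \Forget
\Else \Comment{\Sell{} routine}
\State Set $c_t\gets0$ and choose one of three branches:
\State \quad \emph{low} (probability $1-2\epsilon$): post $\mu-K\epsilon$; if rejected, set $c_t\gets1$ and declare a surprise
\State \quad \emph{high} (probability $\epsilon$): post $\mu+K\epsilon$; if accepted, declare a surprise
\State \quad \emph{guess} (probability $\epsilon$): post $\mu+K\epsilon+U$, $U\sim\mathrm{Unif}[0,1]$; if accepted, set $c_t\gets1/\epsilon$
\If{a surprise was declared} \Dilate, then \Forget\label{line:surprise}
\EndIf
\EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

\subsection{\Bracket{} Routine}

If the valuation lies in the bracket $\mu\pm K\sigma$, a cut at the middle makes progress. If it lies outside, the contraction in \Cut{} can be very harmful. In that case, however, one of the two end probes exposes the error. That probe is as likely as the cut, and the dilation it triggers is twice as strong. So the routine makes progress on average without knowing which case holds.

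\begin{lemma}[Progress due to \Bracket]\label{lem:wide}
In a wide round, $\E_t[\Phi_t(\theta_t)-\Phi_{t+1}(\theta_t)]\ge\gamma/12$.
\end{lemma}

\subsection{\Sell{} Routine}

In a narrow round, an underestimate is tested only with probability $\epsilon$, so it persists for about $1/\epsilon$ such rounds. A surprise must therefore repay the size of the error divided by $\epsilon$. A constant drop of the potential would not suffice.

\begin{lemma}[Progress due to a surprise]\label{lem:surprise}
If a surprise is declared in round $t$, then
\[
\Phi_t(\theta_t)-\Phi_{t+1}(\theta_t)\ge\frac{\gamma}{10}\cdot\frac{|v_t-\mu|}{\epsilon}.
\]
\end{lemma}

The guess branch never changes the state. Its role is to make the hidden shortfall $v_t-\mu-K\epsilon$ appear in the expected charge, which will be essential in Section~\ref{sec:unknown}.

\begin{lemma}\label{lem:charge}
In every round,
\[
\E_t[r_t]\le66\epsilon+\E_t[c_t]\qquad\text{and}\qquad\E_t[c_t]\le\frac{12}{\gamma}\,\E_t[\Phi_t(\theta_t)-\Phi_{t+1}(\theta_t)].
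\]
\end{lemma}

\subsection{Regret Analysis}

Summing the second inequality, and paying for the drift with the Lipschitz constant of $\Phi$, bounds the total charge.

\begin{lemma}\label{lem:total}
Suppose that $\Track(\epsilon)$ is started from its initial state and run on an interval $A$ of rounds, where the event $t\in A$ is determined before round $t$. Conditionally on the history at the start,
\[
\E\sum_{t\in A}c_t\le\frac{12}{\gamma}\Big(\Phi_{\rm init}+\frac{4\sqrt d\,V}{\epsilon}\Big).
\]
\end{lemma}

\begin{theorem}\label{th:known}
Let $V\ge0$ and $\epsilon=\max\{d^{1/4}\sqrt{V/T},\,d/T\}$. Run $\Track(\epsilon)$ if $\epsilon\le1/4$, and post arbitrary prices otherwise. Then $R_T=O(d^{1/4}\sqrt{TV}+d\log T)$.
\end{theorem}

\section{Unknown Variation: a Multi-Scale Approach}\label{sec:unknown}

We now remove the knowledge of $V$ and also handle large dimensions. Proofs are in Appendix~\ref{app:unknown}.

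When $\epsilon\sqrt d>1$, a simpler tracker, $\Step(\epsilon)$, is better. It keeps only $w$, initially $0$, and runs \Sell{} in every round. It replaces Line~\ref{line:surprise} by $w\gets\Pi(w+s\epsilon x)$. Here $\Pi$ is the projection on the unit ball, and $s=1$ for a surprise in the high branch and $s=-1$ for one in the low branch.

The full algorithm works in epochs $j=0,1,\dots$ with scales $\epsilon_j=2^j/\sqrt T$. If $\epsilon_j>1/4$, it posts $0$ until the horizon. Otherwise it starts a fresh copy of $\Track(\epsilon_j)$ if $\epsilon_j\sqrt d\le1$, and of $\Step(\epsilon_j)$ if not. The epoch ends as soon as its charges add up to at least $\epsilon_jT$.

By Lemma~\ref{lem:charge}, an epoch has expected regret $O(\epsilon_jT)$ however small its scale is compared with the true drift. By Lemma~\ref{lem:total}, an epoch whose scale is too large is unlikely to end.

\begin{theorem}\label{th:unknown}
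The algorithm above, which receives only $d$ and $T$, satisfies for every $V\ge0$
\[
R_T=O\Big(\min\big\{d^{1/4}\sqrt{T(1+V)},\;T^{2/3}(1+V)^{1/3}\big\}\Big).
\]
\end{theorem}

A change of variables extends both upper bounds to other geometries.

\begin{corollary}\label{cor:norm}
Suppose that the parameters and their variation are measured in an arbitrary known norm, and the contexts in its dual. Then regret $O(\sqrt{dTV}+d\log T)$ is attainable if $V$ is known, and $O(\sqrt{dT(1+V)})$ is attainable if it is not.
\end{corollary}

\section{Lower Bounds}\label{sec:LB}

We first show that the rate is optimal.

\begin{theorem}\label{th:LB}
For all $d\ge1$ and $0<V\le T$,
\[
R^\star(d,T,V)\ge\tfrac1{40}\min\{d^{1/4}\sqrt{TV},\;T^{2/3}V^{1/3}\}.
\]
If parameters and variation are measured in $\ell_\infty$ and contexts in $\ell_1$, the minimax regret is at least $\frac1{40}\min\{T,\sqrt{dTV}\}$.
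\end{theorem}

We draw the instance at random and bound the average regret. The basic step is a standard two-point argument: learning one bit about the valuation costs a sale, and ignoring it costs the gap in every round.

\begin{lemma}\label{lem:block}
Consider a block of $n'\le n$ rounds in which the valuation is $a+b\Delta$, with $a\ge1/4$, $\Delta\ge1/n$ and $b$ a fair bit. Suppose that $b$ is independent of the collection formed by $a$, $\Delta$, the contexts, the earlier history and the learner's randomness. Then the expected loss in the block is at least $n'/(8n)$.
\end{lemma}

\begin{proof}
Condition on that collection and consider the run with $b=0$. If it posts a price in $(a,a+\Delta]$, it loses $a\ge1/4$. If it does not, the run with $b=1$ receives the same answers and posts the same prices, each of which loses at least $\Delta$. The expected loss is thus at least $\frac12\min\{1/4,n'/n\}\ge n'/(8n)$.
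\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:LB}]
Take integers $k\le d$ and $n$. Divide time into phases of $k$ blocks of $n$ rounds, truncating at $T$. In each phase draw new fair bits $b_1,\dots,b_k$ and use
\[
\theta=\frac12e_1+\frac2n\sum_{i\le k}b_ie_i,\qquad x=\frac{e_1+e_i}{2}\ \text{ in block }i .
\]
The valuation is $\frac12+\frac{2b_1}n$ in the first block and $\frac14+\frac{b_1}n+\frac{b_i}n$ in block $i>1$. Lemma~\ref{lem:block} applies to every block, so the expected regret is at least $T/(8n)$. There are at most $T/(kn)$ changes of phase.

In the Euclidean case, $\|\theta\|\le1$ if $n\ge4\sqrt k$, and the variation is at most $2T/(\sqrt k\,n^2)$. Let
\[
\epsilon=\min\{d^{1/4}\sqrt{V/T},(V/T)^{1/3}\},\qquad k=\min\{d,\lfloor(T/V)^{2/3}\rfloor\},\qquad n=\lceil4/\epsilon\rceil\le5/\epsilon .
\]
Then $n\ge4(T/V)^{1/3}\ge4\sqrt k$. If $k=d$, then $\sqrt k\,n^2\ge16T/V$. Otherwise $k\ge\frac12(T/V)^{2/3}$, and $\sqrt k\,n^2\ge8T/V$. So the instance is admissible, and its expected regret is at least $\epsilon T/40$.

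In the $\ell_\infty$ case, take $k=d$, $\epsilon=\min\{1,\sqrt{dV/T}\}$ and $n=\lceil4/\epsilon\rceil$. Then $\|\theta\|_\infty\le1$, $\|x\|_1=1$, and the variation is at most $2T/(dn^2)\le V$.
\end{proof}

\begin{corollary}\label{cor:minimax}
If $\min\{1,d^{3/2}T^{-1}\log^2T\}\le V\le T$, then
\[
R^\star(d,T,V)=\Theta\big(\min\{d^{1/4}\sqrt{TV},\;T^{2/3}V^{1/3}\}\big).
\]
\end{corollary}

\begin{proof}
For $V\ge1$, combine Theorems~\ref{th:unknown} and~\ref{th:LB}. For $V<1$, the hypothesis gives $d\log T\le d^{1/4}\sqrt{TV}$. It also gives $d^{3/2}=O(T/V)$, that is, $d^{1/4}\sqrt{TV}=O(T^{2/3}V^{1/3})$. Now combine Theorems~\ref{th:known} and~\ref{th:LB}.
\end{proof}

Below this range, one might expect the rate $\sqrt{TV}+\log\log T$ for fixed $d$. This is false for every $d\ge2$.

\begin{theorem}\label{th:small}
If $d\ge2$, $T\ge\max\{d^3,2^{40}\}$ and $V\ge1/T$, then $R^\star(d,T,V)=\Omega\big(d\log T/\log(d\log T)\big)$.
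\end{theorem}

The adversary reveals the digits of a fixed parameter one at a time, and uses a tiny drift in one extra coordinate to cancel the digits that have not been revealed. Each digit then costs a constant. Finally, the term $1+V$ in Theorem~\ref{th:unknown} cannot be replaced by $V$.

\begin{proposition}\label{prop:adapt}
Let $R^{(0)}$ and $R^{(1)}$ be the worst-case regrets of one algorithm over the instances with variation $0$ and with variation at most $1$. Then $(1+R^{(0)})(1+R^{(1)})\ge T/16$.
\end{proposition}

Both statements are proved in Appendix~\ref{app:LB}.

\paragraph{Remark} The exponent $1/4$ has a simple explanation. Moving all $d$ coordinates by $\epsilon$ uses variation $\epsilon\sqrt d$ and forces $d$ lost sales on a seller who wants accuracy $\epsilon$. The trade-off is therefore $\epsilon T+\sqrt d\,V/\epsilon$, and $\sqrt d/\epsilon$ is the order of the Lipschitz constant in Lemma~\ref{lem:potential}.

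\section{Conclusions and Future Work}

We have determined the dynamic regret of contextual pricing up to a universal constant, except for very short paths. In the window $1/T\le V\le d^{3/2}T^{-1}\log^2T$, for $d\ge2$ and long horizons, our bounds differ by at most a factor $O(\log(d\log T))$. For $V<1/T$ we do not identify the rate, and at $V=0$ our $O(d\log T)$ has a worse dependence on $T$ than the bound of \citet{liu}. Randomization is used in both routines, and we do not know whether a deterministic seller can attain the factor $d^{1/4}$. It would also be interesting to find the rate for each norm between the ball and the cube, and to allow drift and corrupted answers together.

\appendix

\section{Omitted Proofs from Section~\ref{sec:known} (Known Variation)}\label{app:known}

\begin{proof}[Proof of Lemma~\ref{lem:potential}]
Nonnegativity follows from $H\preceq4\epsilon^{-2}I$. The map $y\mapsto\sqrt{d+\|y\|^2}$ is $1$-Lipschitz, and $H^{1/2}$ has operator norm at most $2/\epsilon$. Hence $\Phi$ is $(4\sqrt d/\epsilon)$-Lipschitz.

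If $w=0$ and $H=hI$, subadditivity of the square root gives
\[
\Phi(\theta)\le2\sqrt{dh}\,D+d\ln\frac{4}{\epsilon^2h}.
\]
Let $u=2D/(\epsilon\sqrt d)$, so that $\Phi_{\rm init}=2d\min\{u,1+\ln^+u\}$. If $u\le1$, then $h=4\epsilon^{-2}$ and the bound equals $2du$. If $u>1$, then $h=dD^{-2}$ and the bound equals $2d(1+\ln u)\le2du$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
Let $Q'$ be the value of $\|\theta-w\|_H^2$ after both steps. Then $Q'\le(Q+\Delta)/(1+\beta/d)$, so
\[
Q'-Q\le\frac{\Delta-\beta Q/d}{1+\beta/d}.
\]
The function $f(q)=2\sqrt{d(d+q)}$ is concave with $f'(Q)=(1+Q/d)^{-1/2}$. Therefore
\[
f(Q')-f(Q)\le\kappa\Delta-\beta\kappa Q/d .
\]
Since $\kappa^2(1+Q/d)=(1+\beta/d)^{-2}\ge1/4$, we have $\kappa Q/d\ge1/(4\kappa)-1$. Finally, \Forget{} increases $-\ln\det H$ by $d\ln(1+\beta/d)\le\beta$. Adding these contributions and $\Lambda$ proves the claim.
\end{proof}

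In the next two proofs, fix a round and put $\theta=\theta_t$, $Q=\|\theta-w\|_H^2$ and $z=(v_t-\mu)/\sigma$. Let $\kappa$ be as in Lemma~\ref{lem:step}. It depends only on $\theta$ and on the state at the start of the round. We use the identity $\det(H+axx^\top/\sigma^2)=(1+a)\det H$. It shows that \Dilate{} satisfies the hypothesis of Lemma~\ref{lem:step} with
\begin{equation}\label{eq:dilate}
\Delta=-2\gamma z^2,\qquad\Lambda=3\gamma\ge-\ln(1-2\gamma).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:wide}]
We first analyze $\Cut(s)$, where $sz=|z|$ by the choice of $s$. The new center $w'$ satisfies
\[
\|\theta-w'\|_H^2=Q-2\alpha|z|+\alpha^2,\qquad\ip{x}{\theta-w'}/\sigma=z-s\alpha .
\]
Clipping decreases the matrix in the semidefinite order. So the squared distance increases by at most
\begin{equation}\label{eq:cutQ}
-2\alpha|z|+\alpha^2+\gamma(|z|-\alpha)^2\le2\alpha^2-2\alpha|z|+\gamma z^2=\frac\gamma8+\gamma|z|(|z|-K).
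\end{equation}

Next, let $\lambda_i$ and $\lambda_i'$ be the ordered eigenvalues of $H$ and of $H+\gamma xx^\top/\sigma^2$, and let $\bar\lambda=4\epsilon^{-2}$. We have $\lambda_i\le\lambda_i'$ and $\lambda_i\le\bar\lambda$. Clipping thus lowers the log-determinant by
\[
\sum_i\ln^+\frac{\lambda_i'}{\bar\lambda}\le\sum_i\frac{\lambda_i'-\lambda_i}{\bar\lambda}=\frac{\gamma\|x\|^2}{\sigma^2\bar\lambda}\le\frac\gamma4,
\]
where the last step uses $\sigma>\epsilon$. As $\ln(1+\gamma)\ge3\gamma/4$, we may take $\Lambda=-\gamma/2$ for \Cut.

Let $S=3\,\E_t[\Phi_{t+1}(\theta)-\Phi_t(\theta)]$. This is the sum of the changes of potential for the three values of $j$, and we bound each by Lemma~\ref{lem:step}. An end probe that does not dilate has $\Delta=\Lambda=0$.

Suppose that $-K\le z<K$. Then neither end probe dilates, and \eqref{eq:cutQ} is at most $\gamma/8$. Hence
\[
S\le\frac{\kappa\gamma}8-\frac\gamma2+6\beta\le-\frac\gamma4 .
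\]

Otherwise $|z|\ge K$, exactly one end probe dilates, and \eqref{eq:cutQ} is at most $\gamma/8+\gamma z^2$. By \eqref{eq:dilate},
\[
S\le-\frac\gamma4+\kappa\gamma z^2-2\kappa\gamma z^2+3\gamma-\frac{3\beta}{4\kappa}.
\]
The AM--GM inequality gives
\[
\kappa\gamma z^2+\frac{3\beta}{4\kappa}\ge|z|\sqrt{3\beta\gamma}=\frac{\gamma|z|}4\ge8\gamma .
\]
So $S\le-\gamma/4$ in this case too.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:surprise}]
A surprise implies $|v_t-\mu|\ge K\epsilon$. In particular $x\ne0$, so $0<\sigma\le\epsilon$ and $|z|\ge|v_t-\mu|/\epsilon\ge K$. By Lemma~\ref{lem:step}, \eqref{eq:dilate} and the AM--GM inequality,
\[
\Phi_t(\theta)-\Phi_{t+1}(\theta)\ge2\kappa\gamma z^2+\frac{\beta}{4\kappa}-3\gamma-2\beta\ge|z|\sqrt{2\beta\gamma}-3\gamma-2\beta .
\]
Now $\sqrt{2\beta\gamma}=\gamma/\sqrt{24}\ge\gamma/5$ and $3\gamma+2\beta\le\gamma K/10\le\gamma|z|/10$. The drop is therefore at least $\gamma|z|/10$.
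\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:charge}]
In a wide round $r_t\le1=c_t$, and the second inequality is Lemma~\ref{lem:wide}.

In a narrow round, let $g=\min\{1,(v_t-\mu-K\epsilon)^+\}$ and $\ell=\ind(v_t<\mu-K\epsilon)$. The guess is accepted with probability exactly $g$, so
\begin{equation}\label{eq:charge}
\E_t[c_t]=(1-2\epsilon)\ell+g .
\end{equation}
The high and guess branches contribute at most $2\epsilon$ to $\E_t[r_t]$. The low branch loses at most $1$ if $\ell=1$, and at most $\min\{1,v_t-\mu+K\epsilon\}\le2K\epsilon+g$ if $\ell=0$. Hence
\[
\E_t[r_t]\le(2K+2)\epsilon+(1-2\epsilon)\ell+g=66\epsilon+\E_t[c_t].
\]

The state changes only after a surprise. If $\ell=1$, then $g=0$ and a surprise occurs with probability $1-2\epsilon$. By Lemma~\ref{lem:surprise} it lowers the potential by at least $\gamma K/10$. If $v_t\ge\mu+K\epsilon$, then $\ell=0$ and a surprise occurs with probability $\epsilon$. The expected drop is then at least $\gamma(v_t-\mu)/10\ge\gamma g/10$. In the remaining case $\ell=g=0$ and nothing changes. Comparing each case with \eqref{eq:charge} gives the second inequality.
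\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:total}]
Write $A=\{a,\dots,b\}$. On every run, Lemma~\ref{lem:potential} gives
\begin{align*}
\sum_{t\in A}\big(\Phi_t(\theta_t)-\Phi_{t+1}(\theta_t)\big)
&=\Phi_a(\theta_a)-\Phi_{b+1}(\theta_b)+\sum_{t=a}^{b-1}\big(\Phi_{t+1}(\theta_{t+1})-\Phi_{t+1}(\theta_t)\big)\\
&\le\Phi_{\rm init}+4\sqrt d\,V/\epsilon .
\end{align*}
Since $\ind(t\in A)$ is determined before round $t$, we may multiply the second inequality of Lemma~\ref{lem:charge} by it, take expectations and sum over $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:known}]
If $\epsilon>1/4$, then $R_T\le T\le4\epsilon T$. Otherwise, Lemmas~\ref{lem:charge} and~\ref{lem:total} with $D=1$ give
\[
R_T\le66\epsilon T+\frac{12}\gamma\Big(2d+2d\ln(2T)+\frac{4\sqrt d\,V}{\epsilon}\Big).
\]
To conclude, use $\epsilon T\le d^{1/4}\sqrt{TV}+d$ and $\sqrt d\,V/\epsilon\le d^{1/4}\sqrt{TV}$.
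\end{proof}

\section{Omitted Proofs from Section~\ref{sec:unknown} (Unknown Variation)}\label{app:unknown}

Let $C_0=48/\gamma$.

\begin{lemma}\label{lem:stepalg}
$\Step(\epsilon)$ satisfies $\E_t[r_t]\le66\epsilon+\E_t[c_t]$. On an interval $A$ as in Lemma~\ref{lem:total}, its expected total charge is at most $C_0(1+V)/\epsilon^2$.
\end{lemma}

\begin{proof}
Use the potential $\Phi(\theta)=\|\theta-w\|^2/\epsilon^2$. On the unit ball it is nonnegative, $4\epsilon^{-2}$-Lipschitz, and initially at most $\epsilon^{-2}$. At a surprise we have $s\ip{x}{\theta_t-w}=|v_t-\mu|\ge K\epsilon$. The projection does not increase the distance to $\theta_t$, so the potential drops by at least
\[
2|v_t-\mu|/\epsilon-1\ge|v_t-\mu|/\epsilon .
\]
Thus the conclusion of Lemma~\ref{lem:surprise} holds. This is the only property of the update used for narrow rounds in the proof of Lemma~\ref{lem:charge}, so that lemma holds as well. Telescoping as in Lemma~\ref{lem:total} bounds the expected charge by $(12/\gamma)(1+4V)/\epsilon^2$.
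\end{proof}

\begin{lemma}\label{lem:doubling}
Let $\epsilon_\star\ge T^{-1/2}$. Suppose that every epoch with $\epsilon_\star\le\epsilon_j\le1/4$ has, given that it starts, expected total charge at most $C_0\epsilon_\star^2T/\epsilon_j$. Then $R_T=O(\epsilon_\star T)$.
\end{lemma}

\begin{proof}
A single charge in epoch $j$ is at most $1/\epsilon_j\le\epsilon_jT$. By the stopping rule, the total charge of the epoch is at most $2\epsilon_jT$. Summing $\E_t[r_t]\le66\epsilon_j+\E_t[c_t]$ shows that the expected regret of the epoch, given that it starts, is at most $68\epsilon_jT$. This bound is trivially true if $\epsilon_j>1/4$.

If $\epsilon_j\ge\epsilon_\star$, Markov's inequality shows that epoch $j+1$ starts with probability at most $C_0\epsilon_\star^2/\epsilon_j^2$. Since $\epsilon_0\le\epsilon_\star$,
\[
R_T\le68T\Big(\sum_{j:\,\epsilon_j<2\epsilon_\star}\epsilon_j+\sum_{j:\,\epsilon_j\ge\epsilon_\star}2\epsilon_j\cdot\frac{C_0\epsilon_\star^2}{\epsilon_j^2}\Big)\le272(1+C_0)\,\epsilon_\star T.\qedhere
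\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:unknown}]
By Lemmas~\ref{lem:total} and~\ref{lem:stepalg} and the choice of tracker, an epoch of scale $\epsilon$ has expected charge at most $C_0(1+V)\min\{\sqrt d/\epsilon,1/\epsilon^2\}$. Let
\[
\epsilon_\star=\min\Big\{d^{1/4}\Big(\frac{1+V}T\Big)^{1/2},\Big(\frac{1+V}T\Big)^{1/3}\Big\}\ge T^{-1/2},
\]
and let $\epsilon\ge\epsilon_\star$. If the first term is the minimum, then $(1+V)\sqrt d/\epsilon=\epsilon_\star^2T/\epsilon$. If the second is, then $(1+V)/\epsilon^2=\epsilon_\star^3T/\epsilon^2\le\epsilon_\star^2T/\epsilon$. So Lemma~\ref{lem:doubling} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:norm}]
By John's theorem \citep{john}, for every norm $\|\cdot\|_\circ$ on $\mathbb R^d$ there is an invertible matrix $M$ with $\|\theta\|_\circ\le\|M\theta\|\le\sqrt d\,\|\theta\|_\circ$ for all $\theta$. Replace $\theta_t$ by $M\theta_t$ and $x_t$ by $M^{-\top}x_t$. Valuations are unchanged, and contexts lie in the Euclidean unit ball. Parameters have norm at most $D=\sqrt d$, and their variation is at most $\sqrt d\,V$.

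By Lemma~\ref{lem:total}, the expected charge of $\Track(\epsilon)$ is $O(d\log(2/\epsilon)+dV/\epsilon)$, and it is also at most $C_0d(1+V)/\epsilon$. For known $V$, argue as in Theorem~\ref{th:known} with $\epsilon=\max\{\sqrt{dV/T},d/T\}$. For unknown $V$, use \Track{} in every epoch and apply Lemma~\ref{lem:doubling} with $\epsilon_\star=\sqrt{d(1+V)/T}$.
\end{proof}

\section{Omitted Proofs from Section~\ref{sec:LB} (Lower Bounds)}\label{app:LB}

\begin{proof}[Proof of Theorem~\ref{th:small}]
Index the coordinates by $0,\dots,d-1$, and set
\[
M=8d^2\lceil\log_2T\rceil^2,\qquad N=\Big\lceil\frac{\log T}{4\log M}\Big\rceil,\qquad B=(d-1)N,\qquad n=\lfloor T/B\rfloor .
\]
We have $B\le d\log_2T$, $M\ge8B^2$ and $M^{N-1}\le T^{1/4}$. The assumptions on $T$ give $d^{3/2}\le T^{1/2}$ and $16\log_2T\le T^{1/4}$. Hence
\begin{equation}\label{eq:n}
n\ge\frac{T}{2B}\ge8\sqrt d\,T^{1/4}\ge8\sqrt d\,M^{N-1}.
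\end{equation}

Draw independent fair bits $b_{ik}$ for $i\in[d-1]$ and $k\in[N]$. Coordinate $i\ge1$ of the parameter never changes and equals
\[
\theta^{(i)}=\frac1{4\sqrt d}\sum_{l=1}^Nb_{il}M^{1-l}\in\Big[0,\frac1{2\sqrt d}\Big].
\]
There is one block of $n$ rounds for each pair $(i,k)$, in lexicographic order. Any remaining rounds repeat the last context and parameter. In block $(i,k)$ we use
\[
x=\frac12e_0+\frac{4\sqrt d\,M^{k-1}}{n}\,e_i,\qquad\theta^{(0)}=\frac12-\frac2n\sum_{l>k}b_{il}M^{k-l}.
\]
By \eqref{eq:n}, $\|x\|\le1$. Also $\theta^{(0)}\in[\frac12-\frac4{nM},\frac12]$, so $\|\theta\|\le1$. The variation is at most $4B/(nM)\le8B^2/(TM)\le1/T$.

The digits $l>k$ cancel in the inner product, and the valuation in block $(i,k)$ is
\[
\frac14+\frac1n\sum_{l<k}b_{il}M^{k-l}+\frac{b_{ik}}n .
\]
So the feedback in each block depends only on its own bit and on those of earlier blocks. Lemma~\ref{lem:block} applies to each block, and the expected regret is at least
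\[
\frac B8\ge\frac{(d-1)\log T}{32\log M}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:adapt}]
Take $x_t=e_1$ and $\theta_t=e_1/2$ in all rounds. Each price above $1/2$ loses $1/2$, so the expected number of such prices is at most $2R^{(0)}$. Let $N=\lfloor4R^{(0)}\rfloor+1$, and choose $N$ disjoint intervals of $\lfloor T/N\rfloor$ rounds. For one of them, the probability that it contains no price above $1/2$ is at least $1/2$.

Now set $\theta_t=e_1$ on that interval. The new instance has variation at most $1$. On the event just described the run is unchanged, and each round of the interval loses at least $1/2$. Hence $R^{(1)}\ge\frac14\lfloor T/N\rfloor\ge\frac{T}{4N}-\frac14$. The claim follows from $N\le4(1+R^{(0)})$.
\end{proof}

\end{document}
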